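# Enumerative Coding for the Grassmannian in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An enumerative coding for the Grassmannian $\mathcal G_q(n,k)$ numbers the $k$-dimensional subspaces of $\mathbb F_q^n$ by consecutive integers. We give a coding whose encoding and decoding take $O(k(n-k))$ digit operations in the worst case, which is optimal. It uses a precomputed table of $O(k(n-k)\log^6 n)$ digits. Without any table, the same coding takes $O(k(n-k))$ digit operations on average and $O(k(n-k)\log^{3/2}k)$ in the worst case. For $k=n/2$ the best earlier bound, with the same multiplication algorithm, is $O(n^2\log^2 n)$.

## I. Introduction

Fix a prime power $q$. The $k$-dimensional subspaces of $\mathbb F_q^n$ form the *Grassmannian* $\mathcal G_q(n,k)$, whose size is the Gaussian coefficient
$$G={n\brack k}_q=\prod_{l=1}^{k}\frac{q^{n-k+l}-1}{q^l-1}.$$
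We write $m=n-k$ and $N=km$, and assume $1\le k\le m$, which is no restriction (see Remark 1). We also write $[S]=\{0,\dots,S-1\}$, and $\log t$ stands for $\lceil\log_2 2t\rceil$.

Subspaces serve as messages in random network coding [8], so one needs to convert between subspaces and numbers. An *enumerative coding*, in the sense of Cover [4], is a bijection from $\mathcal G_q(n,k)$ onto $[G]$. As in [12], *decoding* computes the index of a subspace and *encoding* computes the subspace with a given index. Since $G\ge q^N$, either task needs $\Omega(N)$ digit operations, even on average, just to write its output.

Let $M(L)$ denote the cost of multiplying two $L$-digit integers. Silberstein and Etzion [12] performed both tasks in $O(nN\log n\log\log n)$ digit operations. Medvedeva [9] gave a decoding algorithm of complexity $O(M(n^2)\log n)$, as quoted in [11]. Schwartz [11] used a Gray code order and obtained $O(M(nk)n)$ for encoding and $O(M(nk)k\log k)$ for decoding. These are the best bounds known to us.

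We take $M(L)=L\log^\alpha L$ with $0<\alpha\le1$. Harvey and van der Hoeven [7] proved that $\alpha=1$ is admissible, and a recent preprint [10] gives $\alpha=1-2^{-182}$. Our proofs work for every admissible $\alpha$.

**Theorem 1.** There is a bijection $\mathrm{Ind}:\mathcal G_q(n,k)\to[G]$ such that $\mathrm{Ind}$ and its inverse can be computed deterministically within each of the following bounds.

1. $O(N)$ digit operations in the worst case, given a table of $O(N\log^6n)$ digits. The table depends only on $q,n,k$ and is built in $n^2\log^{O(1)}n$ digit operations.
2. $O(N\log^{\alpha+1/2}k)$ digit operations in the worst case, with no table.
3. $O(N)$ digit operations on average over a uniform input, with no table.

The bounds in parts 1 and 3 are optimal, and part 2 improves all the bounds listed above. A table does not by itself make the method of [12] linear, since the index there is a sum of $n$ terms of up to about $N$ digits each.

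As in [12, Section V], we treat the largest Ferrers diagrams separately. The difficulty lies in the remaining subspaces. If we count them by Pascal's rule and perform the additions digit by digit, we obtain a bijection from these subspaces onto an interval, in the form of long chains of simple steps. The chains have so few intermediate states that each state can be named by a subspace with a full diagram. We then advance all states by one step simultaneously. The result is a bijection on the whole Grassmannian, and evaluating it requires only one step. This reverses the familiar path-following argument of Garsia and Milne [6], which removes an auxiliary set at the price of many steps. Cutting a set into blocks according to the digits of its size appears already in Elias [5].

Section II fixes the representation and deals with the largest diagrams. Section III defines the coding and reduces it to finding $G$ and a few digits of other Gaussian coefficients. Section IV obtains these digits from a table. Section V obtains them without one, by computing Gaussian coefficients faster than a product tree does. Section VI states what remains open.

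## II. Representation of Subspaces and Arithmetic

Integers are written in base $q$, and a *digit operation* is a step of a multitape Turing machine. Implied constants may depend on $q$ and $\alpha$. In part 1 of Theorem 1 the algorithms also fetch a constant number of records from the table by their addresses, and are charged for every digit fetched.

The multiplication bound holds in base $q$ as well: convert blocks of $\log L$ digits to binary and use Kronecker substitution. We use the following standard facts [3].

- Division with remainder of $L$-digit integers costs $O(M(L))$.
- If the fractions $f_1,\dots,f_t$ have total length $L$, then their product and the sum $\sum_r f_1\cdots f_r$ can be computed in $O(M(L)\log t)$ operations (product tree and binary splitting).
- For a fraction of length $L$, the last convergent whose denominator is below a given bound can be computed in $L\log^{O(1)}L$ operations (fast Euclidean algorithm).

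The *identifying vector* $v$ of a subspace is the binary word of length $n$ that marks the pivot columns of its reduced row echelon form. For each one in a binary word $v$, count the zeroes to its left. The nonzero counts form a partition $\lambda(v)$, whose size we denote by $d(v)$. For an identifying vector, $\lambda(v)$ is the complement of the Ferrers diagram in the $k\times m$ box, and it determines $v$. The echelon form has $N-d(v)$ free entries. Thus a subspace is a pair
$$X=(v,z),\qquad z\in\mathbb Z_q^{\,N-d(v)},$$
where $z$ is the entries vector of [12]. Passing between this pair and the echelon form takes $O(kn)=O(N)$ operations. We write $\{z\}$ for the integer with digits $z$.

**Remark 1.** Reversing and complementing $v$ preserves $d(v)$. In this representation it gives a linear-time bijection between $\mathcal G_q(n,k)$ and $\mathcal G_q(n,n-k)$.

A partition of $d$ has at most $\sqrt{2d}$ distinct parts. We store it as the list of these parts and their multiplicities, in $O(\sqrt d\log d)$ digits. Converting between $v$ and this list, and computing $d(v)$, take $O(n+\sqrt N\log^2N)=O(N)$ operations.

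Put $x=1/q$ and $\Pi(a,b)=\prod_{a<l\le b}(1-x^l)$. For $0\le a\le b$ we have $1/4<\Pi(a,b)\le1$. Define
$$g(j,i)=q^{-ij}{i+j\brack j}_q=\frac{\Pi(i,i+j)}{\Pi(0,j)}=\sum_w x^{d(w)},\tag{1}$$
where $w$ runs over the words with $j$ ones and $i$ zeroes. Then $1\le g(j,i)<4\le q^2$. We also need the $q$-binomial theorem [1],
$$\prod_{l=1}^{t}(1-Zy^l)=\sum_{r=0}^{t}(-Z)^r y^{r(r+1)/2}{t\brack r}_y,\tag{2}$$
for $y=q$ and for $y=x$. In the second case ${t\brack r}_x=g(r,t-r)$.

Let $P=c_0\log k$, where $c_0$ is a sufficiently large even constant. A subspace $(v,z)$ is *regular* if $d(v)\le P$ and *rare* otherwise. Let $S$ be the number of regular subspaces and $W=G-S$ the number of rare ones. The partition function satisfies $p(d)<e^{\pi\sqrt{2d/3}}$ for $d\ge1$ (see [12]). Hence, for large $c_0$,
$$W\le\sum_{d>P}p(d)q^{N-d}\le q^{N-P/2}.\tag{3}$$
One more lower bound on $c_0$ is imposed in Lemma 3.

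The Ferrers tableaux order of [12] sorts subspaces by increasing $d(v)$, then lexicographically by the column lengths of their diagrams, and then by $\{z\}$. Its index $\mathrm{Ind}_{\mathcal F}$ maps the regular subspaces onto $[S]$, and those with $d(v)=0$ onto $[q^N]$.

**Lemma 1.** The number $S$, the index $\mathrm{Ind}_{\mathcal F}$ of a regular subspace, and the inverse of $\mathrm{Ind}_{\mathcal F}$ on $[S]$ can be computed in $O(N)$ operations.

*Proof.* List the partitions of size at most $P$ that fit in the box, and sort them in the above order. For each corresponding $v$ compute
$$H(v)=\sum_{v'\text{ precedes }v}q^{d(v)-d(v')},$$
an integer with at most $P+2$ digits. There are $e^{O(\sqrt P)}$ partitions, so this takes $e^{O(\sqrt P)}=O(k)$ operations. The index of $(v,z)$ is $H(v)q^{N-d(v)}+\{z\}$, the concatenation of $H(v)$ and $z$. Conversely, the leading $O(P)$ digits of an index locate $v$ in the list, and the last $N-d(v)$ digits are $z$. The last entry of the list gives $S$. ∎

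If $P\ge N$, then every subspace is regular and Lemma 1 proves Theorem 1. From now on $P<N$.

## III. Coding Based on Carries

### A. Counting the Rare Subspaces Digit by Digit

Consider binary words with at most $m$ zeroes. Such a word is an *internal node* if it has fewer than $k$ ones. It is a *leaf* if it has exactly $k$ ones and ends in a one. The nodes form a tree whose root is the empty word $\varepsilon$. If a node $u$ has $k-j$ ones and $m-i$ zeroes, put $u^*=u1^j0^i$. The map $u\mapsto u^*$ matches the leaves with the identifying vectors.

For any word $u$, let $W(u)$ and $S(u)$ count the rare and the regular subspaces whose identifying vector begins with $u$. Then $W(\varepsilon)=W$, and $W(u)=W(u0)+W(u1)$ for every internal node. If an identifying vector has the form $uw$ for a node $u$, then $d(uw)=d(u^*)+d(w)$. By (1),
$$W(u)=q^{N-d(u^*)}g(j,i)-S(u).\tag{4}$$

For $d\le N$ put
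$$F(u,d)=\lfloor q^{d-N}W(u)\rfloor,\qquad \gamma(u,d)=F(u,d)-qF(u,d-1).$$
Thus $\gamma(u,1),\dots,\gamma(u,N)$ are the digits of $W(u)$ from left to right. For an internal node $u$, the carry into column $d$ of the addition $W(u0)+W(u1)$ is
$$\kappa(u,d)=F(u,d)-F(u0,d)-F(u1,d)\in\{0,1\},$$
and $\kappa(u,N)=0$. The total of column $d$ is
$$s(u,d):=\gamma(u0,d)+\gamma(u1,d)+\kappa(u,d)=\gamma(u,d)+q\,\kappa(u,d-1).\tag{5}$$

A *token* is a quadruple $(u,d,c,z)$ in which $u$ is an internal node, $d\le N$, $0\le c<s(u,d)$ and $z\in\mathbb Z_q^{N-d}$. Let $\mathcal T$ be the set of tokens and $\mathcal R$ the set of rare subspaces. We write a rare subspace $(v,z)$ as the quadruple $(u,d(v),0,z)$, where $u$ is the leaf with $u^*=v$. For this leaf $W(u)=q^{N-d(v)}$, while $W(u)=0$ for a leaf with $d(u^*)\le P$. So $\mathcal R$ consists exactly of the quadruples in which $u$ is a leaf and $0\le c<\gamma(u,d)$.

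For $\tau=(u,d,c,z)\in\mathcal R\cup\mathcal T$, define $\sigma(\tau)$ as follows.

- If $c\ge\gamma(u,d)$, then $\sigma(\tau)=(u,\,d-1,\,s(u,d-1)-1,\,z')$, where $z'$ is the digit $c-\gamma(u,d)$ followed by $z$.
- If $c<\gamma(u,d)$ and $u=u'0$, then $\sigma(\tau)=(u',d,c,z)$.
- If $c<\gamma(u,d)$ and $u=u'1$, then $\sigma(\tau)=(u',d,\gamma(u'0,d)+c,z)$.
- If $c<\gamma(u,d)$ and $u=\varepsilon$, then $\sigma(\tau)$ is the integer with digits $\gamma(\varepsilon,1),\dots,\gamma(\varepsilon,d-1),c,z$.

**Lemma 2.** The map $\sigma$ is a bijection from $\mathcal R\sqcup\mathcal T$ onto $\mathcal T\sqcup[W]$.

*Proof.* In the first rule $u$ is internal, and (5) gives $\kappa(u,d-1)=1$ and $c-\gamma(u,d)<q$. So the image is a token. The second and third rules give tokens by (5). The fourth gives an integer smaller than $W$.

Each integer in $[W]$ has exactly one preimage. Its $d$ must be the first position in which the integer differs from $W$, and the remaining digits give $c$ and $z$.

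For a token $(u,d,c,z)$, exactly one of three cases holds by (5).

*Case 1:* $c<\gamma(u0,d)$. Only the second rule produces the token, and it does so from $(u0,d,c,z)$.

*Case 2:* $0\le c-\gamma(u0,d)<\gamma(u1,d)$. Only the third rule produces it, and it does so from $(u1,d,c-\gamma(u0,d),z)$.

*Case 3:* $\kappa(u,d)=1$ and $c=s(u,d)-1$. Then $d<N$, so $z$ is a digit $z_1$ followed by a word $z''$. Only the first rule produces the token, and it does so from $(u,d+1,\gamma(u,d+1)+z_1,z'')$.

In each case the stated preimage lies in $\mathcal R\cup\mathcal T$, by (5) and the description of $\mathcal R$. ∎

**Example 1.** Consider $\mathcal G_2(4,2)$ and, only to illustrate $\sigma$, take $P=1$. The rare identifying vectors are $1001$, $0110$, $0101$ and $0011$. In binary, $W(0)=0111$, $W(1)=0100$ and $W=1011$. Iterating $\sigma$ from the subspace $(1001,z)$ gives
$$(100,2,0,z),\quad(10,2,0,z),\quad(1,2,0,z),\quad(\varepsilon,2,1,z),\quad(\varepsilon,1,0,1z),$$
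and then the integer $4+\{z\}$.

### B. Enumerative Coding Based on Labels

Iterating $\sigma$ would number the rare subspaces, but slowly. To avoid the iteration we give each token a name in $[q^N]\subseteq[S]$.

**Lemma 3.** If $c_0$ is large enough, there is an injection $\iota:\mathcal T\to[q^{N-\log k}]$ computable in $O(N)$ operations. Given $y\in[S]$, one can decide whether $y\in\iota(\mathcal T)$, and if so find $\iota^{-1}(y)$, with $O(N)$ operations and at most one evaluation of $s$.

*Proof.* Let $(u,d,c,z)$ be a token, where $u$ has $k-j$ ones. Since $1\le s(u,d)\le F(u,d)$, we have $W(u)\ge q^{N-d}$. By (3) and (4),
$$d\ge P/2\qquad\text{and}\qquad d(u^*)\le d+1.$$
As $j\ge1$, the word $u$ is the part of $u^*$ that precedes its last $j$ ones. Hence $j$ and $\lambda(u^*)$ determine $u$.

Form a header consisting of $\log k$ zeroes and a self-delimiting description of $d$, $c$, $j$ and $\lambda(u^*)$. Since $c<2q$, its length is at most $c_1(\log k+\sqrt d\log d)$, where $c_1$ does not depend on $c_0$. Since $d\ge\frac12c_0\log k$, this length is at most $d$ when $c_0$ is large. Pad the header with zeroes to length $d$ and append $z$. The value of this $N$-digit word is $\iota(u,d,c,z)$, and it determines the token.

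To test $y$, reject it if $y\ge q^{N-\log k}$, and otherwise parse its header. A valid header contains $O(\sqrt N)$ numbers of $O(\log N)$ digits each, so we reject as soon as these limits are exceeded. Recover the candidate $(u,d,c,z)$. Check that $u$ is an internal node, that $1\le d\le N$, and that the construction above reproduces $y$. Finally check that $c<s(u,d)$. ∎

We call the elements of $\iota(\mathcal T)$ *labels*. The next algorithm defines $\mathrm{Ind}$.

---

*Decoding Algorithm A* (input: a subspace $X$)

*Step 1:* If $X$ is rare, set $\tau=X$ and go to Step 2. Otherwise compute $y=\mathrm{Ind}_{\mathcal F}(X)$. If $y$ is not a label, output $y$ and stop. If it is, set $\tau=\iota^{-1}(y)$.

*Step 2:* If $\sigma(\tau)$ is a token, output $\iota(\sigma(\tau))$. Otherwise output $S+\sigma(\tau)$.

---

*Encoding Algorithm B* (input: $y\in[G]$)

*Step 1:* If $y\ge S$, set $\tau=y-S$ and go to Step 2. Otherwise, if $y$ is not a label, output $\mathrm{Ind}_{\mathcal F}^{-1}(y)$ and stop. If it is, set $\tau=\iota^{-1}(y)$.

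*Step 2:* If $\sigma^{-1}(\tau)$ is a token, output $\mathrm{Ind}_{\mathcal F}^{-1}(\iota(\sigma^{-1}(\tau)))$. Otherwise output the rare subspace $\sigma^{-1}(\tau)$.

---

**Theorem 2.** Algorithm A computes a bijection $\mathrm{Ind}:\mathcal G_q(n,k)\to[G]$, and Algorithm B computes its inverse.

*Proof.* Let $Y=[S]\setminus\iota(\mathcal T)$. The maps $\mathrm{Ind}_{\mathcal F}$ and $\iota$ identify $\mathcal G_q(n,k)$ with $Y\sqcup\mathcal T\sqcup\mathcal R$. The map $\iota$ and translation by $S$ identify $Y\sqcup\mathcal T\sqcup[W]$ with $[G]$. Under these identifications both algorithms are the identity on $Y$. On the remaining elements, Algorithm A applies $\sigma$ and Algorithm B applies $\sigma^{-1}$. Lemma 2 completes the proof. ∎

### C. Complexity

A *query* asks for
$$Q(j,i,e)=\lfloor q^e g(j,i)\rfloor\bmod q^{P+2},$$
where $0\le j\le k$, $0\le i\le m$ and $e\le N$. A query with $e<0$ is answered by shifting $Q(j,i,0)=\lfloor g(j,i)\rfloor$, so only $0\le e\le N$ needs attention.

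**Theorem 3.** Algorithms A and B need $O(N)$ digit operations, a constant number of queries, and the value of $G$. On all but a fraction $1/k$ of their inputs they need neither queries nor $G$.

*Proof.* Each algorithm tests at most one label and applies $\sigma$ or $\sigma^{-1}$ at most once. By Lemmas 1–3 it therefore needs $O(N)$ operations, the number $W=G-S$, and a constant number of values of $\gamma$ and $s$. Reducing (5) modulo $q$ determines $\kappa(u,d)$, and hence $s(u,d)$, from three values of $\gamma$.

It remains to compute $\gamma(u,d)$. It is zero if $u$ has more than $m$ zeroes, so let $u$ be a node. The number $S'=q^{P-N}S(u)$ is the sum of $q^{P-d(u^*)-|\lambda|}$ over the partitions $\lambda$ of size at most $P-d(u^*)$ that fit in a $j\times i$ box. It is an integer, and it can be found from the list in Lemma 1. By (4),
$$q^{d-N}W(u)=q^{d-d(u^*)}g(j,i)-q^{d-P}S'.$$
For $d>P$ this gives $\gamma(u,d)=Q(j,i,d-d(u^*))\bmod q$. Since $g(j,i)<q^2$, it also gives
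$$F(u,P)=Q(j,i,P-d(u^*))-S',$$
and the digits of this number are the values $\gamma(u,d)$ for $d\le P$.

Algorithm A needs queries or $G$ only if $X$ is rare or $\mathrm{Ind}_{\mathcal F}(X)<q^{N-\log k}$. Algorithm B needs them only if $y\ge S$ or $y<q^{N-\log k}$. By (3), the number of such inputs is in either case at most
$$q^{N-P/2}+q^{N-\log k}\le 2q^{N-\log k}\le G/k.\qquad∎$$

**Remark 2.** The order defined by $\mathrm{Ind}$ is not one of the lexicographic orders of [12]. The last estimate shows, however, that $\mathrm{Ind}(X)=\mathrm{Ind}_{\mathcal F}(X)$ for all but a fraction $1/k$ of the subspaces.

## IV. Coding with a Table

Storing all the Gaussian coefficients would answer every query, but would take about $N^2$ digits. We store much less, because coefficients with nearby parameters differ by a short factor.

**Theorem 4.** There is a table of $O(N\log^6n)$ digits, computable in $n^2\log^{O(1)}n$ operations, with which any query can be answered in $O(N)$ operations by reading one record.

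*Proof.* Put
$$R=\log^2n,\qquad h=\lceil k/R\rceil,\qquad L=\lceil 3nk/R\rceil+P+2.$$
Then $h\le k$, $L\ge6$ and $LR=O(N)$. In particular,
$$M(L)\log k=O(N).\tag{6}$$

*Keys.* The *key* of the query $(j,i,e)$ is $(a,b,f,t)$, where
$$a=h\lceil i/h\rceil,\quad b=\max\{a,\;h\lfloor (i+j)/h\rfloor\},\quad f=h\lceil j/h\rceil,\quad t=L\lfloor e/L\rfloor-L.$$
If $b>a$, then $i\le a<b\le i+j$. If $b=a$, then $j\le2(h-1)$. In both cases $j-2(h-1)\le b-a\le j$. There are $O(m/h)$ choices for $a$, $O(k/h)$ for $f$, at most three for $b$ given $a$ and $f$, and $O(R)$ for $t$. So the number of keys is
$$O(NR/h^2)=O(R^3N/k^2).\tag{7}$$
The table is an array with one record for each key.

By (1), $q^eg(j,i)=D\theta$, where
$$\theta=q^t\,\frac{\Pi(a,b)}{\Pi(0,f)},\qquad D=q^{e-t}\,\Pi(j,f)\,\frac{\Pi(i,i+j)}{\Pi(a,b)}.$$
The number $\theta$ depends only on the key. The number $D$ is $q^{e-t}$ times at most $3(h-1)<3k/R$ factors $1-x^l$ with $l\le n$. Since $L\le e-t<2L$, it follows that $D$ is a positive integer, smaller than $q^{2L}$ and divisible by $q^{P+2}$. By (6), a product tree computes it in $O(N)$ operations. The answer $\lfloor D\theta\rfloor\bmod q^{P+2}$ does not change when an integer is added to $\theta$, so we may work with $\theta$ modulo $1$.

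*Approximating $\theta$.* We show how to obtain an $O(L)$-digit number $\tilde\theta$ within $q^{-5L}$ of $\theta$ modulo $1$.

*Case 1:* $n\le Rk$. The record stores $\tilde\theta$. By (7) there are $O(R^4)$ records, of $O(N/R)$ digits each. Their total length is $O(R^3N)$.

*Case 2:* $n>Rk$. Now $k^2<L$. Put $\ell=b-a\le k$. By (2), $\theta=\sum_{r=0}^{\ell}\theta_r$, where
$$\theta_r=(-1)^r\,q^{t-ar}\,\frac{x^{r(r+1)/2}\,g(r,\ell-r)}{\Pi(0,f)}.$$
We divide the terms into three groups.

- *Terms with $t-ar\ge k^2$.* Since $r(r+1)/2+r(\ell-r)\le k^2$, each is an integer multiple of $1/\Delta$, where $\Delta=\prod_{l=1}^f(q^l-1)$. The record stores their sum modulo $1$ as a fraction with denominator $\Delta$. This takes $O(k^2)$ digits, because $f<2k$.
- *Terms with $t-ar<-6L$.* Their absolute values add up to at most $32q^{-6L}\le\frac12q^{-5L}$. We discard them.
- *The remaining terms.* If there are any, their indices form an interval $r_0\le r\le r_1$, on which $|t-ar|\le6L$. The term $\theta_{r_0}$ is a product of $O(k)$ fractions of total length $O(L+k^2)=O(L)$. The ratios
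$$\frac{\theta_{r+1}}{\theta_r}=-x^{a+r+1}\frac{1-x^{\ell-r}}{1-x^{r+1}},\qquad r_0\le r<r_1,$$
have total length $O(a(r_1-r_0)+k^2)=O(L)$. By (6), binary splitting sums these terms exactly in $O(N)$ operations.

We add the stored fraction to the last sum and divide to precision $\frac12q^{-5L}$. This gives $\tilde\theta$. By (7), the records again have total length $O(R^3N)$.

*Exact rounding.* Call a rational number *close* to $\theta$ if its denominator is less than $q^{2L}$ and its distance from $\theta$ is at most $2q^{-5L}$. Two distinct rationals with such denominators differ by more than $q^{-4L}$, so at most one is close to $\theta$. If there is one, an extra bit in the record tells whether it exceeds $\theta$. This bit depends only on $\theta$ modulo $1$.

Shift $\theta$ by an integer so that $|\theta-\tilde\theta|\le q^{-5L}$, and let $\rho$ be an integer nearest to $D\tilde\theta$. If $|\tilde\theta-\rho/D|>q^{-5L}$, then $\lfloor D\theta\rfloor=\lfloor D\tilde\theta\rfloor$. Otherwise $\rho/D$ is close to $\theta$, and the stored bit tells whether $\lfloor D\theta\rfloor$ is $\rho-1$ or $\rho$. This answers the query in $O(M(L))$ further operations.

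*Building the table.* Each $\theta$ is a fraction of length $O(N)$. By Legendre's criterion, a rational close to $\theta$ is a convergent of $\theta$. By uniqueness, it is the last convergent with denominator less than $q^{2L}$. The facts in Section II therefore give each record in $N\log^{O(1)}n$ operations. By (7), the total is $n^2\log^{O(1)}n$. ∎

We add $G$ to the table as one more record. Theorems 3 and 4 then prove part 1 of Theorem 1.

## V. Coding without a Table

Without a table we answer a query by computing the whole Gaussian coefficient. The usual method is a product tree, which costs $O(M(N)\log k)$; see [2] for the computation of $q$-factorials and related sequences. We save a factor $\sqrt{\log k}$. The reason is that (2) turns a short run of long factors into a sum, and this sum can be split into many parts at once instead of two.

**Lemma 4.** Let $\beta\ge2$, $t\ge1$ and $a\ge\beta(t+1)$ be integers. Then $\prod_{l=1}^t(1-q^{a+l})$ can be computed in $O\big(M(at)(1+\log t/\log\beta)\big)$ operations.

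*Proof.* For $1\le l\le t$ put $A_l=q^l-q^{t+1}$ and $B_l=q^l-1$. These are nonzero integers with at most $t+1$ digits. For an interval $I\subseteq[1,t]$ let $A_I=\prod_{l\in I}A_l$, $B_I=\prod_{l\in I}B_l$ and
$$T_I=\sum_{r\in I}q^{a(r-\min I)}\prod_{l\in I,\ l\le r}A_l\prod_{l\in I,\ l>r}B_l.$$
The integer $T_I$ has $O(a|I|)$ digits. In (2) with $y=q$ and $Z=q^a$, the ratio of term $r$ to term $r-1$ is $q^aA_r/B_r$. So the required product equals $1+q^aT_{[1,t]}/B_{[1,t]}$.

We compute the triples $(A_I,B_I,T_I)$ in rounds, starting from single points and merging up to $\beta$ consecutive intervals at a time. Let $I$ be the union of $I_0,\dots,I_{w-1}$, where $w\le\beta$ and each interval has length $\delta$, except that the last may be shorter. Then
$$T_I=\sum_{\nu=0}^{w-1}q^{a\delta\nu}E_\nu T_{I_\nu},\qquad E_\nu=\prod_{\mu<\nu}A_{I_\mu}\prod_{\mu>\nu}B_{I_\mu}.$$
The numbers $A_I$, $B_I$ and $E_\nu$ have at most $(t+1)\beta\delta\le a\delta$ digits. Compute $A_I$ and $B_I$ by successive multiplications, and then use
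$$E_0=B_I/B_{I_0},\qquad E_{\nu+1}=E_\nu A_{I_\nu}/B_{I_{\nu+1}}.$$
Each product $E_\nu T_{I_\nu}$ has $O(a\delta)$ digits, so the shifted products can be added from right to left with an accumulator of $O(a\delta)$ digits. The merge therefore costs $O(wM(a\delta))$.

A round with $\delta<t$ starts with at most $2t/\delta$ intervals and costs $O(M(at))$. There are $\lceil\log_\beta t\rceil$ rounds and one final division. ∎

**Theorem 5.** For $0\le j\le k$ and $0\le i\le m$, the coefficient ${i+j\brack j}_q$ can be computed in $O(N\log^{\alpha+1/2}k)$ digit operations.

*Proof.* *Case 1:* $n\le k^3$. Then $M(N)=O(N\log^\alpha k)$. Put $\beta=2^{\lceil\sqrt{\log k}\,\rceil}$. We may assume $k\ge2\beta^2$, since otherwise $k$ and $n$ are bounded. The coefficient is the quotient of two products $\prod_{l\in J}(q^l-1)$, where $J\subseteq[1,n]$ is an interval with at most $k$ elements. It suffices to compute such a product in $O(M(N)\sqrt{\log k})$ operations.

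The factors with $l\le\lceil k/\beta\rceil$ have total length $O(k^2/\beta^2)$. A product tree multiplies them in $O(M(k^2)\beta^{-2}\log k)=O(M(N))$ operations.

Split the rest of $J$ into $O(\beta^2)$ runs $a<l\le a+t$ with $1\le t\le k/(2\beta^2)$. Each run satisfies
$$a\ge k/\beta\ge2\beta t\ge\beta(t+1),$$
and the values $at$ add up to at most $nk$. By Lemma 4, the products over all the runs cost $O(M(N)\sqrt{\log k})$ together. A product tree of depth $O(\log\beta)=O(\sqrt{\log k})$ combines the results within the same bound.

*Case 2:* $n>k^3$. Expand the numerator $\prod_{l=1}^j(1-q^{i+l})$ by (2). The numbers $q^{r(r+1)/2}{j\brack r}_q$ and the denominator $\prod_{l=1}^j(1-q^l)$ have $O(k^2)$ digits. They are all obtained by $O(k)$ multiplications and exact divisions of that length, at cost $O(kM(k^2))=O(N)$. Adding the shifted terms from right to left costs $O(k(n+k^2))=O(N)$. Long division by the denominator, in base $q^{k^2}$, costs $O((N/k^2)M(k^2))=O(N\log^\alpha k)$. ∎

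Theorem 5 supplies $G$ and, after a shift, the answer to any query. With Theorem 3 this proves part 2 of Theorem 1. These computations are needed on at most a fraction $1/k$ of the inputs. The average cost is therefore
$$O\big(N+k^{-1}N\log^{3/2}k\big)=O(N),$$
which proves part 3.

## VI. Conclusion

Enumerative coding for the Grassmannian has complexity $\Theta(k(n-k))$ for all $n$ and $k$, both in the worst case with a table of nearly linear size and on average with no table. With no table, our worst-case bound exceeds the lower bound by a factor $\log^{\alpha+1/2}k$. We have not removed this factor.

Removing it would require progress on a purely arithmetic problem. Suppose that some coding could be computed in both directions in $O(N)$ operations with no table. Given an integer $y$, run the encoder for the allowed number of steps, check that it returns a subspace, and decode that subspace. The result equals $y$ exactly when $y<{n\brack k}_q$. So an integer could be compared with a Gaussian coefficient in linear time. In the other direction, by Theorem 3, a linear-time algorithm for computing Gaussian coefficients would make our coding linear with no table. We do not know whether either arithmetic task can be done in linear time.
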